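# Crossing the initial singularity of generalized teleparallel cosmology without a surface layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In teleparallel gravity with $f(T)=T+\alpha(-T)^n$, a flat universe filled with a fluid $p=w\rho$ begins at a sudden singularity. Awad and Nashed crossed it by attaching a contracting branch, at the cost of a delta function in the pressure. We remove this surface layer. For all $\alpha>0$, $n>1$ and $-1<w\le1$ we construct causally geodesically complete solutions that contain the whole expanding branch, equal the contracting branch at early times, and contain no matter besides the fluid. The branches are joined by an arbitrarily short anisotropic phase. For odd $n$ we have $f_T>0$ everywhere and a $C^{1,1/2}$ metric, and leaving the branch before the singularity is reached gives a $C^\infty$ bounce. For the other $n$ the solution is distributional and $f_T$ changes sign, and we prove that no homogeneous $C^1$ bounce exists. For general $f$ we find the exact density below which a homogeneous $C^1$ bounce is possible.

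## 1. Introduction

The teleparallel equivalent of general relativity (GR) describes gravity by a tetrad, with the torsion scalar $T$ as Lagrangian. Replacing $T$ by $f(T)$ keeps the field equations of second order but breaks local Lorentz invariance [2, 3]. Two tetrads with the same metric are then different field configurations.

Awad and Nashed [1] showed that for $f=T+\alpha(-T)^n$ the big bang is replaced by a sudden singularity [4], where $a$ and $\dot a$ are finite and $\ddot a$ diverges. Geodesics can be continued through such singularities [5]. For integer $n$ they glued the expanding branch to its time reverse. The resulting metric is Lipschitz, and the junction conditions require a delta function in the pressure. The glued spacetime therefore does not solve the field equations with the original fluid alone.

Later work classified the isotropic phase portraits [6, 7], and found that the singularity persists for diagonal Bianchi I tetrads [8] (see also [9]). Bounces have been obtained by reconstructing $f$ from a prescribed scale factor [10], from the two-valued Lagrangian of loop quantum cosmology [11], and with spatial curvature [12]. We know of no earlier construction that joins the two flat branches of [1] without extra matter.

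Our starting point is due to Izumi, Gu and Ong [13]. They found that a boost of the tetrad, with rapidity linear in one coordinate, leaves a free function of time in axisymmetric Bianchi I cosmology. A boost along a fixed axis does not suffice for our construction. The new ingredients are a way of changing the axis during the evolution, and a sequence of such boosts that reverses the expansion exactly.

The aim of this article is to prove three statements.

1. For every real $n>1$, the expanding branch of [1] has a causally complete extension with no surface layer and a contracting FLRW past. The glued metric of [1] is a locally uniform limit of these solutions.
2. For odd $n$ this can be done with $f_T>0$ and with no loss of regularity beyond that of the branch itself. For the other $n$, no homogeneous extension with a $C^1$ metric is complete.
3. For general smooth $f$, an expanding flat universe of density $\rho$, isotropic or not, can be given a homogeneous $C^1$ contracting past if and only if $16\pi G\rho<\sup(f-Tf_T)$. The supremum is over the interval on which $f_T>0$.

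Section 2 reviews the field equations. Section 3 gives the cosmological solutions and the obstructions to a bounce. Section 4 constructs the crossing, Section 5 treats test particles, and Section 6 concludes.

## 2. Brief review of f(T) gravity

We use signature $(-,+,+,+)$, units $8\pi G=c=1$, and $\epsilon_{0123}=1$. Let $e^a$ be the coframe, and let $\omega^{ab}$ and $R^{ab}$ be the Levi-Civita connection and curvature forms in this frame. Put $\mathrm{vol}=e^0\wedge e^1\wedge e^2\wedge e^3$, $\nu_c=\iota_c\mathrm{vol}$ and $\Sigma_{ab}=\frac12\epsilon_{abcd}\,e^c\wedge e^d$. The torsion scalar is given by

$$T\,\mathrm{vol}=-\Sigma_{ab}\wedge\omega^a{}_c\wedge\omega^{cb}=R\,\mathrm{vol}-d(\Sigma_{ab}\wedge\omega^{ab}).\tag{1}$$

For the standard flat FLRW tetrad, $T=-6H^2$ as in [1]. The gravitational action is $\frac12\int f(T)\,\mathrm{vol}$. Define

$$\phi=f_T,\qquad U=\tfrac12(Tf_T-f),\qquad E=\tfrac12f-Tf_T,\tag{2}$$

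so that $U+E=-\frac12T\phi$ and $dU=\frac12T\,d\phi$.

Equation (1) gives $\delta(T\,\mathrm{vol})=\delta\Sigma_{ab}\wedge R^{ab}-d(\delta\Sigma_{ab}\wedge\omega^{ab})$. The sixteen field equations are therefore

$$\tfrac12\epsilon_{abcd}\,e^d\wedge\big(\phi R^{ab}+d\phi\wedge\omega^{ab}\big)=U\nu_c-\mathcal T^b{}_c\,\nu_b.\tag{3}$$

The curvature term on the left equals $-\phi\,G^b{}_c\nu_b$. The matter is a perfect fluid with $\rho>0$, $p=w\rho$ and $-1<w\le1$.

We need three standard consequences.

**Constant torsion.** Where $T$ is constant, (3) is the Einstein equation $\phi G_{\mu\nu}+Ug_{\mu\nu}=\mathcal T_{\mu\nu}$. Any other tetrad with the same metric and the same $T$ is then also a solution.

**Constraints.** Suppose $\phi$ is constant on a spacelike slice with unit normal $n$. Pulling (3) back to the slice gives, for any tetrad,

$$\phi\,G_{\mu\nu}n^\nu+Un_\mu=\mathcal T_{\mu\nu}n^\nu.\tag{4}$$

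**Change of frame.** If $e=\Lambda\bar e$, then (3) and the first expression in (1) can be evaluated in the frame $\bar e$, with $\omega$ replaced by

$$C=\Lambda^{-1}\omega\Lambda=\bar\omega-\Lambda^{-1}d\Lambda.\tag{5}$$

For $e=\exp(\psi\mathsf G)e'$ with a constant generator $\mathsf G$, the second expression in (1) gives (cf. [14])

$$T\,\mathrm{vol}=T'\,\mathrm{vol}+d(\mathsf G^{ab}\Sigma'_{ab})\wedge d\psi.\tag{6}$$

For a rotation in the $(2,3)$ plane, $\mathsf G^{ab}\Sigma'_{ab}=2e'^0\wedge e'^1$. For a rotation in the $(3,1)$ plane it is $2e'^0\wedge e'^2$.

## 3. f(T) cosmological models and their phase space

### 3.1 A general boosted solution

Take $\bar e^0=dt$ and $\bar e^i=a_i(t)\,dx^i$ on $\mathbb R^4$, with a comoving fluid. Write

$$H_i=\frac{\dot a_i}{a_i},\qquad P_i=\phi H_i,\qquad\theta=\sum_iH_i,\qquad\theta_i=\theta-H_i,\qquad\sigma(H)=\sum_{i<j}H_iH_j.$$

The conservation law gives $\rho\propto v^{-(1+w)}$, where $v=a_1a_2a_3$.

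Following [13], we define the *axis-1 tetrad* by

$$e^0=\cosh\lambda\,\bar e^0+\sinh\lambda\,\bar e^1,\qquad e^1=\sinh\lambda\,\bar e^0+\cosh\lambda\,\bar e^1,\qquad\lambda=k(t)\,a_1(t)\,x^1,\tag{7}$$

with $e^2=\bar e^2$ and $e^3=\bar e^3$. The axis-2 and axis-3 tetrads follow by cyclic permutation.

By (5), $C^{0i}=H_i\bar e^i-\delta^i_1d\lambda$ and $C^{ij}=0$. In (1), the forms $\Sigma_{ij}$ contain $dt$, so $\partial_t\lambda$ drops out and

$$T=-2\sigma(H)+2k\theta_1.\tag{8}$$

Since $d\phi\propto dt$, the derivative $\partial_t\lambda$ also drops out of (3). We have $\bar R^{0i}=(\dot H_i+H_i^2)\,dt\wedge\bar e^i$ and $\bar R^{ij}=H_iH_j\,\bar e^i\wedge\bar e^j$. The off-diagonal equations hold identically, and the others are

$$\phi\,\sigma(H)=\rho+U,\qquad\mathcal E_l\equiv Y_i+Y_j+\phi H_iH_j-U+p=0.\tag{9}$$

Here $\{i,j,l\}=\{1,2,3\}$ and $Y_i=\dot P_i+\phi H_i^2-\dot\phi\,k\,\delta_{i1}$.

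**Lemma 1.** *Prescribe any smooth function $T(t)$ with $\phi\neq0$. Define*

$$P_1=\frac{\phi(\rho+U)-P_2P_3}{P_2+P_3},\qquad k=\frac{\rho-E}{P_2+P_3},\tag{10}$$

*and let $y=(\ln a_1,\ln a_2,\ln a_3,P_2,P_3)$ solve*

$$\begin{aligned}\frac{d}{dt}\ln a_i&=P_i/\phi,\\ \frac{d}{dt}(P_2+P_3)&=U-p-(P_2^2+P_2P_3+P_3^2)/\phi,\\ \frac{d}{dt}(P_2-P_3)&=-(P_2-P_3)(P_1+P_2+P_3)/\phi.\end{aligned}\tag{11}$$

*As long as $P_2+P_3\ne0$, the tetrad (7) has torsion scalar $T(t)$ and solves (3).*

*Proof.* The first formula in (10) is the constraint in (9). The second then gives (8), because $U+E=-\frac12T\phi$. The last two equations in (11) say that $\mathcal E_1=0$ and $\mathcal E_2=\mathcal E_3$.

Now use $k\theta_1=\sigma+T/2$, $\dot U=T\dot\phi/2$ and $\sum_iH_i^2\theta_i+3H_1H_2H_3=\theta\sigma$. They give

$$\sum_lH_l\mathcal E_l=\frac{d}{dt}(\phi\sigma-U)+\theta(\phi\sigma-U+p)=\dot\rho+\theta(\rho+p)=0.$$

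Hence $(H_2+H_3)\mathcal E_2=0$, and all the equations hold. ∎

The diagonal tetrad is the case $k=0$, that is, $\rho=E(T)$.

### 3.2 The isotropic solution and its limitations

For the diagonal isotropic tetrad, (8) and (9) become

$$\rho=E(-6H^2),\qquad2\frac{d}{dt}(\phi H)=-(\rho+p).\tag{12}$$

Let $f=T+\alpha(-T)^n$ with $\alpha>0$ and $n>1$. For non-integer $n$ its domain is $T\le0$. With $u=-T$,

$$\phi=1-n\alpha u^{n-1},\qquad2U=(n-1)\alpha u^n,\qquad2E=u-(2n-1)\alpha u^n.\tag{13}$$

Both $E$ and $\phi H$ reach their maxima over $H>0$ at $u_*=6H_*^2$, where

$$u_*^{n-1}=\frac1{n(2n-1)\alpha},\qquad\rho_*=\frac{n-1}{2n}\,u_*,\qquad\phi_*=\frac{2n-2}{2n-1}.\tag{14}$$

By (12), $dt/dH$ is analytic with a simple zero at $H_*$, and $t\to\infty$ as $H\to0^+$. The expanding branch of [1] therefore occupies $t>0$, with $H=H_*-\mathrm{const}\cdot\sqrt t+O(t)$ near $t=0$. Its metric is $C^{1,1/2}$ up to $t=0$, and its scalar curvature diverges there like $t^{-1/2}$.

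For the glued scale factor $a(|t|)$, equation (12) requires the pressure to contain the term $-4\phi_*H_*\delta(t)$. This layer violates the null energy condition.

No other continuation with the same form of tetrad avoids a layer. Indeed, (12) would force $\phi H>\phi_*H_*$ for $t<0$. But $\rho=E>0$ implies $\phi>0$, and then $\phi H\le\phi_*H_*$.

### 3.3 Obstructions to a bounce

By a *homogeneous $C^1$ solution* we mean a solution with a $C^1$ metric $-dt^2+h_{ij}(t)\,dx^idx^j$, a conserved comoving fluid, and a continuous torsion scalar $T(t)$. The tetrad is arbitrary, and smooth away from finitely many slices. The quantities $\theta$ and $\sigma$ are formed from the principal expansion rates.

Suppose that $\phi>0$ and $\theta>0$ at a time $t_1$, and put $\rho_1=\rho(t_1)$. Let $I$ be the connected component of $\{T:f_T>0\}$ containing $T(t_1)$, and define

$$\rho_c=\sup_I(-U)=\tfrac12\sup_I(f-Tf_T).\tag{15}$$

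**Proposition 2.** *If $\rho_1\ge\rho_c$, then a homogeneous $C^1$ solution has $\phi>0$ and $\theta>0$ for all $t<t_1$.*

*Proof.* By (4) and continuity, $\phi\sigma=\rho+U$ at all times. Suppose $t_2<t_1$ is the latest time at which $\phi$ or $\theta$ vanishes. Then $\rho(t_2)>\rho_1$ and $U(t_2)\ge-\rho_c$, so $\phi\sigma>0$ at $t_2$. This gives $\phi>0$ and $\theta^2\ge3\sigma>0$ at $t_2$, a contradiction. ∎

When $U\ge0$, the obstruction also holds for inhomogeneous metrics. We use a theorem of Glöckle [17]. On an enlargeable closed spin manifold, such as the three-torus, consider the initial data $(h,K)$ that obey the strict dominant energy condition $G_{nn}>|G_{n\,\cdot}|$. The theorem says that data with $K$ a positive multiple of $h$, and data with $K$ a negative multiple of $h$, lie in different path components of this set.

**Proposition 3.** *Consider a smooth solution whose metric is periodic in $x^1,x^2,x^3$ and whose slices $t=\mathrm{const}$ are spacelike. The tetrad and the fluid velocity are arbitrary. Suppose that $U\ge0$ and that $\phi$ is positive and constant on each slice. Then the solution cannot contain both a contracting and an expanding flat FLRW slice.*

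*Proof.* Let $V<1$ be the speed of the fluid relative to a slice. By (4),

$$\phi\,(G_{nn}-|G_{n\,\cdot}|)=\frac{\rho+p}{1+V}-p+U>\frac{\rho-p}2\ge0.$$

The slices would thus give a path of data on the torus of the kind excluded by Glöckle's theorem. ∎

## 4. Junction analysis

### 4.1 Junction condition

Junction conditions for $f(T)$ gravity were derived in [15, 16]. We work directly with the divergence form of (3), which is $d\Pi_c=Q_c$ with

$$\begin{aligned}\Pi_c&=\tfrac12\phi\,\epsilon_{abcd}\,e^d\wedge\omega^{ab},\\ Q_c&=\tfrac12\phi\,\epsilon_{abcd}\big(de^d\wedge\omega^{ab}+e^d\wedge\omega^a{}_m\wedge\omega^{mb}\big)-U\nu_c+\mathcal T^b{}_c\nu_b.\end{aligned}\tag{16}$$

We call a solution *shell-free* if $e^a$, $T$ and $\rho$ are continuous, $\Pi_c$ and $Q_c$ are locally integrable, and $d\Pi_c=Q_c$ holds as distributions with the fluid as the only source.

**Lemma 4.** *Let the tetrad (7) be a smooth solution on both sides of $t=t_0$. Suppose that $a_i>0$, $P_i$, $T$, $\rho$ and $k$ are continuous at $t_0$, and that $1/\phi$ and $\frac d{dt}(ka_1)$ are integrable near $t_0$. Then the solution is shell-free across $t_0$.*

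*Proof.* Up to locally bounded factors, the components of $\Pi_c$ are $1$ and $\partial_t\lambda$. Those of $Q_c$ are $1$, $\partial_t\lambda$ and $\phi H_iH_j=P_iP_j/\phi$. No term $(\partial_t\lambda)^2$ occurs, since $dt\wedge dt=0$. Hence both forms are locally integrable.

The pullback of $\Pi_c$ to a slice depends continuously on $\Lambda$, $a_i$ and $P_i-\phi k\,\delta_{i1}$. It therefore has the same limit from both sides. Multiply $\Pi_c$ by a test function, apply Stokes' theorem on $|t-t_0|>\delta$, and let $\delta\to0$. The two boundary terms cancel. ∎

This already gives a local crossing. Keep $T=-u_*$ for $t<0$, let $a$ solve $3\phi_*H^2=\rho+U(-u_*)$, and take $k=(\rho-\rho_*)/(2\phi_*H)$. However, this extension only leads back to a big bang. To reach a contracting phase we will use all three axes.

### 4.2 Changing the axis of the boost

**Lemma 5.** *Fix a constant $T_0$ and a smooth diagonal Bianchi I metric with $\theta_i(t_0)\ne0$ and $\theta_j(t_0)\ne0$. On any sufficiently short time interval around $t_0$ there is a smooth tetrad for this metric with $T\equiv T_0$. It is the axis-$i$ tetrad near one end of the interval and the axis-$j$ tetrad near the other.*

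*Proof.* Take $i=1$ and put $\Delta=\sigma(H)+T_0/2$. By (8), the axis-1 tetrad with $T=T_0$ has $k=\Delta/\theta_1$. We deform it on successive subintervals, using smooth cutoff functions of $t$.

*(a) Introduce a twist.* Rotate (7) in the $(2,3)$ plane by the angle $\beta=\gamma(t)x^1$:

$$e'^2=\cos\beta\,\bar e^2+\sin\beta\,\bar e^3,\qquad e'^3=-\sin\beta\,\bar e^2+\cos\beta\,\bar e^3.$$

The form $e^0\wedge e^1=a_1\,dt\wedge dx^1$ is closed, so by (6) the rotation does not change $T$. Raise $\gamma$ from zero to a constant that exceeds every $a_m|H_l-H_{l'}|$ on the interval.

*(b) Remove the boost.* With $\gamma$ constant, differentiation gives

$$d(e'^0\wedge e'^2)=dt\wedge\bar e^1\wedge(Ze'^2-We'^3),$$

$$W=\frac\gamma{a_1}\cosh\lambda-(H_3-H_2)\sinh\lambda\,\sin\beta\cos\beta>0.$$

The coefficient $Z$ will not be needed. Now rotate $e'$ in the $(3,1)$ plane by the angle

$$\psi=\mu(t,x^1)\,(a_2x^2\cos\beta+a_3x^3\sin\beta).$$

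Modulo $dt$ and $dx^1$ we have $d\psi=\mu e'^2$. By (6) and (8),

$$T=-2\sigma(H)+2k\theta_1+2W\mu.\tag{17}$$

Choose $\mu=(\Delta-k\theta_1)/W$. This keeps $T=T_0$ for any function $k(t)$, and it gives $\mu=0$ at the start. Take $k$ from $\Delta/\theta_1$ to zero.

*(c) Turn the axis.* The tetrad is now a purely spatial rotation $\mathsf R$ of $\bar e$. In the Euclidean coordinates $X^m=a_mx^m$, its two angles are

$$\beta=gX^1,\qquad\psi=\frac\Delta g\,(X^2\cos\beta+X^3\sin\beta),\qquad g=\gamma/a_1.\tag{18}$$

For any spatial rotation, $C^{0i}=H_i\bar e^i$ and $C^{ij}=-A^{ij}$, where $A=\mathsf R^{-1}d\mathsf R$. The mixed terms in (1) vanish, because $\bar\Sigma_{0j}\wedge\bar e^l\propto\delta^l_j$ and $A^{jj}=0$. The term quadratic in $A$ is multiplied by $\bar\Sigma_{ij}$, which contains $dt$, so it involves only spatial derivatives.

Hence $T=-2\sigma(H)+T_3$, where $T_3$ depends only on the Euclidean frame at the given instant and is a scalar under rigid rotations. By (17) with $k=0$, the frame (18) has $T_3=2\Delta$ for every $g>0$.

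We may therefore replace $\mathsf R(X)$ by $O\,\mathsf R(O^{-1}X)\,O^{-1}$ for any $O(t)\in SO(3)$, and vary $g(t)>0$, without changing $T$. Move $O$ from the identity to the cyclic permutation that takes axis 1 to axis $j$, and move $g$ to $\gamma/a_j$.

*(d) Restore the boost.* Perform (b) and then (a) in reverse, for axis $j$. ∎

Since $T$ is constant, this deformation preserves the field equations.

### 4.3 General solution across the singularity

Suppose a solution with the diagonal tetrad is given for $t>t_1$. Assume that $a_i$ and $H_i$ have finite limits at $t_1$, and that the limits of $a_i$, $\phi$, $\sigma$ and $\theta$ are positive. The time $t_1$ may be regular, or it may be a sudden singularity. Put

$$N(T)=\phi(T)\big(\rho_1+U(T)\big).\tag{19}$$

**Theorem 6.** *Let $J$ be the closed interval between $T(t_1)$ and a value $T_-$ with $N(T_-)<0$. Let $f$ be smooth near $J$, and assume one of the following:*

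* *(A) $\phi>0$ on $J$;*
* *(B) $\rho_1+U>0$ on $J$, and $\phi$ has exactly one zero in $J$, which is simple.*

*Then for every small $\varepsilon>0$ the solution has a shell-free extension to the past, with a diagonal Bianchi I metric and $T=T(t)$. For $t<t_1-2\varepsilon$ it is the time reverse of the given solution, up to an exchange and rescaling of $x^1$ and $x^2$. On $[t_1-2\varepsilon,t_1]$, the $a_i$ and $\rho$ differ from their values at $t_1$ by $O(\varepsilon)$.*

*In case (A), the inserted phase is smooth and has $\phi>0$. In case (B), it is smooth except on two slices $t=t_z$, where $\phi=0$ and $H_i=O(|\ln|t-t_z||)$. At the two ends of the inserted phase the metric is $C^1$. If the given $T(t)$ is smooth up to $t_1$, the tetrad is smooth at both ends.*

*Proof.* We evolve backwards from $t_1$ to $t_m=t_1-\varepsilon$, and arrange that the data at $t_m$ are symmetric under time reversal.

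**Step 1: fast stages.** Put $s=(t_1-t)/\varepsilon\in[0,1]$, and divide this interval into finitely many equal stages. Each stage has an axis $i$ and a target $T'\in J$. During the stage we prescribe

$$T=(1-\chi)T''+\chi T',$$

where $T''$ is the previous target and $\chi(s)$ is a smooth step from 0 to 1 that is constant near both ends. In the first stage, $T''$ is a continuation of the given $T(t)$ to $t<t_1$. We take this continuation smooth if possible, and constant otherwise. On each stage we solve (10) and (11) for its axis, starting from the data left by the preceding stage.

In case (B), only the last stage will cross the zero $T_z$ of $\phi$, and we modify it as follows. During its first half, $T$ moves monotonically to a fixed point of the interval $J_{\rm III}$ chosen in Step 3, and is constant near the ends. This motion is smooth except at one value $s_z$, near which

$$|T-T_z|=1/\big|\ln|s-s_z|\big|.$$

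During the second half, $T$ moves to the target by a smooth step. In both cases, $\int ds/|\phi|$ is bounded uniformly in $\varepsilon$ and in the targets used below.

Let $j,l$ be the two indices other than $i$. The system (11) has the form $\dot y=F_0(y,T)+F_1(y,T)/\phi$, with $F_0$ and $F_1$ smooth where $P_j+P_l\ne0$. Suppose that $P_j+P_l$ starts bounded away from zero. Then for small $\varepsilon$ the solution exists throughout the stage, and $y$ changes by $O(\varepsilon)$. By Gronwall's inequality, it depends continuously on the initial data and the targets.

Up to a uniform error $O(\varepsilon)$, a stage therefore leaves $\rho$, $P_j$ and $P_l$ fixed and acts by

$$P_i\longmapsto\frac{N(T')-P_jP_l}{P_j+P_l}.\tag{20}$$

That is, it moves the point $P$ parallel to the $i$-th axis until $\sigma(P)=N(T')$.

**Step 2: remove the shear.** Initially $\sigma(P)=N_0\equiv N(T(t_1))>0$, and $P$ lies in the convex cone $\{\sigma>0,\ \sum P_i>0\}$. In this cone every sum $P_j+P_l$ is positive.

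The part of the cone where $\sigma<N_0$ is open and connected, and lowering $P_1$ slightly takes $P$ into it. Hence $P$ can be joined, within this part, to a point $(b,b,b)$ with $b>0$ by finitely many segments parallel to the axes. Since $N$ takes every value in $[N(T_-),N_0]$ on $J$, each segment is realized by a stage (20). For FLRW data this step is omitted. In either case $3b^2\le N_0$.

**Step 3: reach a symmetric state.** Choose $\xi\in(0,b)$ with $2\xi^2\le-N(T_-)$, and a small $\delta>0$. By continuity of $N$, we can choose in $J$:

* a closed interval $J_{\rm I}$ on which $N$ stays in $[b^2-2b\delta,\,b^2+2b\delta]$ and takes the two extreme values at the endpoints;
* a point $T_{\rm II}$ with $N(T_{\rm II})=b\xi$;
* a closed interval $J_{\rm III}$ on which $N$ stays in $[-2\xi^2,-\xi^2/2]$ and takes the two extreme values at the endpoints.

Perform three more stages, with axes $3,2,1$ and targets $T_{\rm I}\in J_{\rm I}$, $T_{\rm II}$ and $T_{\rm III}\in J_{\rm III}$. They approximate the path

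$$(b,b,b)\to(b,b,0)\to(b,\xi,0)\to(-\xi,\xi,0).$$

More precisely, at $\varepsilon=0$ the map (20) gives

$$P_3=\frac{N(T_{\rm I})-b^2}{2b},\qquad P_2=\frac{b(\xi-P_3)}{b+P_3},\qquad P_1+P_2=\frac{N(T_{\rm III})+P_2^2}{P_2+P_3}.\tag{21}$$

Here $|P_3|\le\delta$ and $P_2=\xi+O(\delta)$. Fix $\delta$ so small that $\xi^2/2<P_2^2<2\xi^2$ and all the denominators are positive.

Then $P_3$ has strictly opposite signs at the two ends of $J_{\rm I}$, and $P_1+P_2$ has strictly opposite signs at the two ends of $J_{\rm III}$. These signs persist for small $\varepsilon>0$, uniformly on the rectangle $J_{\rm I}\times J_{\rm III}$.

The Poincaré–Miranda theorem [18] states that a continuous map from a rectangle to $\mathbb R^2$ with these boundary signs has a zero. So, for a suitable pair of targets, we have exactly

$$H_3=0,\qquad H_1=-H_2\ne0\qquad\text{at }t=t_m.\tag{22}$$

**Step 4: reflect and join.** Put $c=a_1(t_m)/a_2(t_m)$. For $t<t_m$, set $\tilde t=2t_m-t$ and

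$$a_1(t)=c\,a_2(\tilde t),\qquad a_2(t)=c^{-1}a_1(\tilde t),\qquad a_3(t)=a_3(\tilde t),\qquad T(t)=T(\tilde t).\tag{23}$$

Equations (8) and (9) are invariant under this map if we also exchange axes 1 and 2 and reverse the sign of $k$. By (22), the $a_i$ and $H_i$ are continuous at $t_m$.

Near $t_m$, and near each boundary between two stages, $T$ is constant and $\phi\ne0$. On both sides the metric solves the same Einstein equations with the same data, so it is smooth there.

At a boundary between stages, the two relevant $\theta_i$ are nonzero, because the denominators in (20) are nonzero. At $t_m$ we have $\theta_1=-\theta_2\neq0$. Lemma 5 therefore joins the tetrads smoothly at each of these times, without altering the metric or $T$.

At $t_1$ we have $\rho=E$, so $k$ starts from zero. Lemma 4 then applies at $t_1$ and at its mirror image, where the $H_i$ are continuous. If $T(t)$ is smooth across $t_1$, the solution of (11) is smooth there as well, and by uniqueness it is the given solution for $t>t_1$.

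In case (B), $T$ and $y$ are absolutely continuous across $s_z$. By (10), so are the $P_i$ and $ka_i$. Since $1/\phi=O(|\ln|t-t_z||)$ is integrable, Lemma 4 applies there too. ∎

If $f$ is smooth on $I$, case (A) is available exactly when $\rho_1<\rho_c$. Together with Proposition 2, this gives a sharp criterion.

**Corollary 7.** *Let $f$ be smooth on $I$. The given solution has a homogeneous $C^1$ extension containing an earlier contracting phase if and only if $\rho_1<\rho_c$.*

### 4.4 Specific values of n

We now apply Theorem 6 to the expanding branch of Section 3.2. Let $u_0=(n\alpha)^{-1/(n-1)}$, so that $\phi=0$ at $T=-u_0$.

**I. Odd $n\ge3$.** Here $I=(-u_0,u_0)$ and $U=-\frac12(n-1)\alpha T^n$. Hence

$$\rho_c=\frac{n-1}{2n}\,u_0=(2n-1)^{1/(n-1)}\rho_*>\rho_*.\tag{24}$$

Case (A) therefore applies at every $t_1\ge0$.

* With $t_1=0$ we cross the sudden singularity itself, and $f_T>0$ everywhere. The metric is $C^{1,1/2}$, and smooth except at $t=0$ and $t=-2\varepsilon$. No extension can be $C^2$, because the scalar curvature of the given branch diverges.
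* With $t_1>0$ the tetrad is $C^\infty$ on all of $\mathbb R^4$, $f_T>0$, and the curvature is bounded. This is a nonsingular bounce between two exact flat FLRW phases.

**II. Even or non-integer $n>1$.** Here $U\ge0$ and $\rho_c=0$. Proposition 2 excludes every homogeneous $C^1$ bounce, and Proposition 3 excludes a large class of inhomogeneous ones.

Case (B) applies with $t_1=0$ and any $T_-<-u_0$. It gives a shell-free crossing with a locally log-Lipschitz metric, which lies in $W^{1,q}_{\rm loc}$ for every finite $q$. The torsion scalar remains negative throughout, so the construction also covers the non-integer $n$ that were not extended in [1].

In both cases, with $t_1=0$, the estimates in Theorem 6 and equation (23) show that $a_i(t)\to a(|t|)$ locally uniformly as $\varepsilon\to0$. The glued metric of [1] is thus a limit of exact solutions whose only matter is the fluid.

## 5. Motion of test particles

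Test particles follow the Levi-Civita geodesics of the metric. Away from the finitely many non-smooth slices, these have the first integrals

$$\frac{dx^i}{d\tau}=\frac{\pi_i}{a_i^2},\qquad\Big(\frac{dt}{d\tau}\Big)^2=\kappa+\sum_i\frac{\pi_i^2}{a_i^2},\tag{25}$$

where $\kappa=1$ for timelike curves and $\kappa=0$ for null curves.

Continuity of the tangent fixes $\pi_i$ and $\kappa$ across each slice. The right-hand sides of (25) are continuous functions of $t$, and $dt/d\tau$ never vanishes. Each causal geodesic therefore has a unique $C^1$ continuation, obtained by quadrature.

In the solutions of Section 4.4, $t$ ranges over $\mathbb R$ and the $a_i$ have a positive lower bound. Hence $dt/d\tau$ is bounded, and $\tau$ ranges over $\mathbb R$. **All timelike and null geodesics are complete.**

The loss of regularity for even or non-integer $n$ is necessary for completeness. Consider any homogeneous $C^1$ extension of the expanding branch, with any tetrad. For these $n$, the function $(\rho_1+U)/\phi$ has a positive lower bound on $I$. By Proposition 2 and the constraint, $\theta\ge\sqrt{3\sigma}\ge c_0>0$ for $t<t_1$. Consequently $v=\sqrt{\det h}$ satisfies $v(t)\le v(t_1)e^{c_0(t-t_1)}$.

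A null geodesic with momentum $\pi$ has $d\tau=q^{-1/2}dt$, where $q=h^{ij}\pi_i\pi_j$. The average of $q^{-3/2}$ over the unit sphere of momenta is $v$, by the formula for the volume of an ellipsoid. By Jensen's inequality, the average of $q^{-1/2}$ is at most $v^{1/3}$. The average past affine length is therefore at most $\int^{t_1}v^{1/3}dt<\infty$, so almost every null geodesic is past incomplete.

## 6. Conclusion

Awad and Nashed suggested that in $f(T)=T+\alpha(-T)^n$ gravity a contracting phase precedes the expanding one. We have shown that such a history solves the field equations with the ordinary fluid alone, for every $n>1$, and that it is causally complete. For odd $n$ it has a positive gravitational coupling throughout and can be made smooth. For general $f$, the condition $2\rho<\sup_I(f-Tf_T)$ decides whether a homogeneous $C^1$ bounce exists, whatever the initial shear.

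These are existence results, and they have three limitations.

* The extensions are not unique, which reflects the indeterminacy found in [13]. We make no claim about their stability.
* The metric, the fluid and $T$ are homogeneous, but during the inserted phase the torsion tensor is not. The construction uses the non-compactness of $\mathbb R^3$.
* For even or non-integer $n$, the solutions pass through a phase with $f_T<0$, bounded by two slices on which the expansion rates diverge logarithmically.

Propositions 2 and 3 show that the last feature is unavoidable, in the sense that no regular bounce exists in the classes they cover. Whether $n=2$ admits a smooth flat bounce in which $f_T$ varies in space remains open.
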